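# Classification of dynamical R-matrices of $\mathfrak{gl}_n$ type with spectral parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invertible zero-weight solutions of the quantum dynamical Yang–Baxter equation with spectral parameter for the vector representation of $\mathfrak{gl}_n$. We assume no unitarity, Hecke, regularity or quasiclassical condition. If no entry allowed by the symmetry vanishes, a solution is gauge equivalent either to one without spectral parameter, or to Felder's elliptic R-matrix, its $\mathfrak{gl}(m|n-m)$ version, or a degeneration of these. A general solution is gauge equivalent to a direct sum of blocks of three kinds. This solves problems posed by Etingof and Varchenko and by Avan, Billaud and Rollet. For $n\ge3$ we also show that two independent spectral parameters give no new regular nondegenerate solutions.

## 1. Introduction and results

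Let $V=\mathbb C^n$ have basis $e_i$, with weights $\omega_i$ forming the standard basis of $\mathbb Z^n$. A *dynamical R-matrix of $\mathfrak{gl}_n$ type* is a generically invertible meromorphic function $R(u,\lambda)$ on $\mathbb C\times\mathbb C^n$ of the form
$$R(e_i\otimes e_j)=b_{ij}\,e_i\otimes e_j+c_{ij}\,e_j\otimes e_i,\qquad b_{ii}=0,$$
that satisfies
$$R^{12}(u,\lambda+\omega^{(3)})R^{13}(w,\lambda)R^{23}(v,\lambda+\omega^{(1)})=R^{23}(v,\lambda)R^{13}(w,\lambda+\omega^{(2)})R^{12}(u,\lambda).\tag{1}$$
Throughout, $w=u+v$, $\omega^{(a)}$ is the weight of the $a$-th factor, and $P$ is the flip. The equation with any nonzero step reduces to (1) by rescaling $\lambda$.

### 1.1. Previous results

Without spectral parameter, Etingof and Varchenko [EV] classified the solutions of Hecke type. Avan, Billaud and Rollet [ABR] removed the Hecke condition and posed the problem with spectral parameter.

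With spectral parameter, the best classification we know of is [EV, Theorem 2.5]. It concerns unitary solutions that are power series in the step and quantize an elliptic classical r-matrix. Its authors write that they "were not able to obtain a nice classification result for dynamical R-matrices with spectral parameter and numerical $\gamma$", because they lacked the right analogue of the classical residue condition. See also [Et, §2.4].

The main examples are known. They are the elliptic solution of Jimbo–Miwa–Okado and Felder [JMO, Fe], its super version [Ok, DF], and Baxterizations of Hecke solutions [Re]. Multiplicities occur in [Ma] and [ABR]. What is new here is the classification.

### 1.2. Setting

Equation (1) only relates points of one coset of $\mathbb Z^n$, so we work on one coset. A *solution* is a family of germs $b_{ij}(u,\lambda),c_{ij}(u,\lambda)$, $\lambda\in\mathbb Z^n$, meromorphic at $u=0$ and satisfying (1), such that:

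- each entry $b_{ij}$ or $c_{ij}$ is the zero germ either for all $\lambda$ or for none;
- $c_{ii}\ne0$ and $c_{ij}c_{ji}-b_{ij}b_{ji}\neq0$ for all $\lambda$ (invertibility).

A meromorphic R-matrix restricts to a solution on $\lambda_0+\mathbb Z^n$ for all $\lambda_0$ outside a countable union of proper analytic subsets. Conversely, (1) holds once it holds on these cosets. All parameters below may depend on the coset, like the quasi-constants of [EV, ABR].

Write $f^i(\lambda)=f(\lambda+\omega_i)$ and $\Delta_if=f^i-f$. Applying (1) to $e_i\otimes e_j\otimes e_k$ shows that it is equivalent to the following equations, for all $i,j,k$, not necessarily distinct:

$$\begin{aligned}
(A_{ijk})\quad& c_{ij}(u)b^i_{jk}(w)c_{ik}(v)=c^i_{jk}(v)c_{ij}(w)b^i_{jk}(u)+b^i_{jk}(v)c_{ik}(w)c^i_{kj}(u),\\
(B_{ijk})\quad& c^i_{jk}(v)b_{ij}(w)c^j_{ik}(u)=c_{ij}(u)c^i_{jk}(w)b_{ij}(v)+b_{ij}(u)c^j_{ik}(w)c_{ji}(v),\\
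(C_{ijk})\quad& b_{ij}(u)b^j_{ik}(w)c_{jk}(v)=c^i_{jk}(v)b_{ij}(w)b^j_{ik}(u),\\
(D_{ijk})\quad& c_{ij}(u)b^i_{jk}(w)b_{ik}(v)=b^i_{jk}(v)b_{ik}(w)c^k_{ij}(u),\\
(E_{ijk})\quad& b_{ij}(u)b^j_{ik}(w)b_{jk}(v)=b^i_{jk}(v)b_{ik}(w)b^k_{ij}(u),\\
(F_{ijk})\quad& c_{ij}(u)c^i_{jk}(w)c_{ij}(v)+b_{ij}(u)c^j_{ik}(w)b_{ji}(v)\\
&\qquad=c^i_{jk}(v)c_{ij}(w)c^i_{jk}(u)+b^i_{jk}(v)c_{ik}(w)b^i_{kj}(u).
\end{aligned}$$

A *gauge transformation* multiplies each nonzero entry, at each $\lambda$, by a nonzero germ. We require that in each of these equations, and in each determinant $c_{ij}c_{ji}-b_{ij}b_{ji}$, all nonzero monomials acquire the same factor. The *standard* gauge transformations, as in [EV], are
$$c_{ij}\mapsto f(u)\,e^{u(\psi_j^i-\psi_i)}c_{ij},\qquad b_{ij}\mapsto f(u)\,\frac{\beta_i\beta_j^i}{\beta_j\beta_i^j}\,e^{u\Delta_i\psi_j}\,b_{ij}.\tag{2}$$
Here $\beta_i\ne0$ and $\psi_i$ are functions of $\lambda$, and $\Delta_i\psi_j=\Delta_j\psi_i$ whenever $b_{ij}\neq0$.

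The *direct sum* of solutions on disjoint index sets keeps each summand as a function of its own variables $\lambda_i$. It has $b_{ij}=1$ and $c_{ij}=0$ between different summands.

### 1.3. Three kinds of blocks

**Felder blocks.** Let $\theta(u)$ be a Weierstrass function $\sigma(u)$, or $\sinh(su)/s$ with $s\neq0$, or $u$. These are the elliptic, trigonometric and rational cases. Let $\Lambda$ be the zero set of $\theta$, and put
$$\varphi(u,x)=\frac{\theta(u+x)}{\theta(u)\theta(x)}.$$
Put $\varphi(u,\pm\infty)=s(\coth su\pm1)$ in the trigonometric case and $\varphi(u,\pm\infty)=1/u$ in the rational case. Choose:

- a number $\gamma\notin\Lambda$;
- a partition of the indices into at least two *parts* $I$, each with a sign $\varepsilon_I$ and a number $\xi_I$;
- a grouping of the parts into totally ordered *clusters*, with only one cluster in the elliptic case.

We require $\xi_I-\xi_J\notin\Lambda+\mathbb Z\gamma$ for distinct parts of one cluster. Put $y_I=\xi_I-\varepsilon_I\gamma\sum_{i\in I}\lambda_i$. For $i\in I$ and $j\in J$ let
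$$x_{ij}=\begin{cases}\varepsilon_I\gamma& I=J,\\ y_I-y_J& I\ne J\text{ lie in one cluster},\\ +\infty\ (\text{resp. }-\infty)&\text{the cluster of }I\text{ precedes (resp. follows) that of }J.\end{cases}$$
The block is
$$c_{ij}=\varphi(u,x_{ij}),\qquad b_{ij}=\varphi(\gamma,x_{ij})\ \ (I\neq J),\qquad b_{ij}=0\ \ (I=J).\tag{3}$$
With $\theta=\sigma$ and one-element parts, equal signs give Felder's R-matrix and unequal signs give its super version.

**Constant blocks.** These are the solutions independent of $u$ in which $c_{ij}\ne0$ or $c_{ji}\neq0$ for all $i,j$, and some $b_{ij}b_{ji}\ne0$. Solutions independent of $u$ are classified in [ABR].

**Triangular blocks.** For any functions $h_{ij}(\lambda)$ we use the notation
$$g_{ij}=\tfrac12(h_{ij}+h_{ji}),\qquad t_{ij}=\tfrac12(h_{ij}-h_{ji}),$$
$$\kappa_{ijk}=h_{ij}+t^i_{jk}-h_{ik},\qquad \kappa'_{ijk}=t_{ij}+h^i_{jk}-h^j_{ik},\qquad \mu_{ijk}=\Delta_ih_{jk}+g_{ij}-g^j_{ik}.$$
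Take a directed graph on the indices with no loops and no 2-cycles. Put
$$c_{ij}=e^{uh_{ij}},\qquad b_{ij}=\beta_{ij}\,e^{ug_{ij}}\,\frac{\sinh(\nu_{ij}u)}{\nu_{ij}}\ \text{ if }i\to j,\qquad b_{ij}=0\ \text{ otherwise}.\tag{4}$$
The quotient means $u$ when $\nu_{ij}=0$. The functions $h_{ij},\nu_{ij}$ and $\beta_{ij}\ne0$ of $\lambda$ must satisfy:

- **(T1)** $\kappa_{ijk}=\pm\nu^i_{jk}$ if $j\to k$, and $\kappa'_{ijk}=\pm\nu_{ij}$ if $i\to j$, with signs that may depend on $i,j,k,\lambda$;
- **(T2)** $\mu_{ijk}=0$ if $j\leftarrow i\to k$ or $j\to i\leftarrow k$, where $j=k$ is allowed;
- **(T3)** $\beta_{ij}\beta^j_{ik}\beta_{jk}=\beta^i_{jk}\beta_{ik}\beta^k_{ij}$ if $i\to j\to k$ and $i\to k$.

Every such graph occurs: take $h=\nu=0$ and $\beta=1$. These degenerate blocks generalize the five-vertex model. We describe them by the conditions above, which are linear in $h,\nu,\log\beta$ once the signs are chosen, and not by a finite list.

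### 1.4. Results

Call $R$ *nondegenerate* if all $c_{ij}$, and all $b_{ij}$ with $i\ne j$, are nonzero.

**Theorem 1.** *Let $n\ge2$. A standard gauge transformation takes any nondegenerate solution either to a solution independent of $u$, or to a Felder block with one-element parts. In the second case, after multiplication by a scalar function of $u$, the original solution satisfies $R(0,\lambda)=P$ and $R(u,\lambda)R^{21}(-u,\lambda)=1$.*

Thus no residue condition is needed, and unitarity is a consequence of the equation.

**Theorem 2.** *The solutions are exactly the gauge transforms of direct sums of Felder, constant and triangular blocks. Blocks of different kinds are inequivalent. Two Felder blocks are equivalent if and only if they have the same parts, the same $\Lambda$, the same $x_{ij}\in(\mathbb C/\Lambda)\cup\{\infty\}$ and, in the trigonometric case with $s$ fixed, the same cyclic order of clusters.*

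The last theorem drops the difference property. Replace the arguments $u,w,v$ in (1) by $(z_1,z_2),(z_1,z_3),(z_2,z_3)$. This equation is preserved by
$$c_{ij}\mapsto f(z_1,z_2)\frac{\chi_i(z_1)\chi^i_j(z_2)}{\chi_i(z_2)\chi_j^i(z_1)}c_{ij},\qquad b_{ij}\mapsto f(z_1,z_2)\frac{\chi_i(z_1)\chi_j^i(z_2)}{\chi_j(z_2)\chi_i^j(z_1)}b_{ij}\tag{5}$$
for arbitrary nonzero $f$ and $\chi_i(z,\lambda)$, because the factors telescope in every monomial. Taking $\chi_i=\beta_ie^{z\psi_i}$ and $u=z_2-z_1$ shows that (2) is indeed a gauge transformation.

**Theorem 3.** *Let $n\geq3$ and let $\Omega\subset\mathbb C$ be a domain. Let $R(z_1,z_2,\lambda)$, $\lambda\in\mathbb Z^n$, be a nondegenerate solution of this equation, meromorphic on $\Omega^2$, with $R(z,z,\lambda)=P$. Near every point of $\Omega$ outside a countable set, a change of coordinate and a transformation (5) take $R$ to a Felder block in $u=z_2-z_1$.*

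The block decomposition in §4 follows the strategy of [ABR]. The analytic core is Lemma 7, which solves a version of Fay's identity with four unknown functions and no assumption at $u=0$. For related characterizations of $\varphi$, see [Po, Sh].

## 2. Gauge transformations

A germ $ae^{pu}$ with $a\ne0$ is called *exponential*. Write $f_1\sim f_2$ if $f_1/f_2$ is exponential, and $f_1\approx f_2$ if $f_1/f_2=e^{pu}$. We use two elementary facts.

**(P)** If nonzero germs satisfy $f_1(u)f_2(v)=f_3(w)$, they are constant multiples of one $e^{pu}$. To see this, take logarithmic derivatives.

**(L)** If objects $a_{ij}(\lambda)$ satisfy $a_{ij}=a^i_{jk}$ for all $i,j,k$, they are independent of $i,j,\lambda$. Indeed, $a_{jk}=:a_j$ does not depend on $k$, and $a_i=a_j^i$ gives the rest.

Multiply $c_{ij}$ by $e^{uh_{ij}}$ and $b_{ij}$ by $e^{ug_{ij}}$. Up to a factor common to each equation, the monomials, in the order written, are multiplied by
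$$\begin{array}{ll}
(A)\ \ 1,\ e^{v\kappa_{ijk}},\ e^{-u\kappa_{ijk}};&(B)\ \ 1,\ e^{u\kappa'_{ijk}},\ e^{-v\kappa'_{ijk}};\\
(C)\ \ 1,\ e^{v\mu_{ijk}};&(D)\ \ 1,\ e^{u\mu_{kij}};\\
(E)\ \ 1,\ e^{u\Delta_kg_{ij}+v\Delta_ig_{jk}-w\Delta_jg_{ik}};\quad&(F)\ \ 1,\ e^{-w\kappa'_{ijk}},\ 1,\ e^{-w\kappa_{ijk}}.
\end{array}\tag{6}$$
The definitions also give $\kappa_{ijk}=-\kappa_{ikj}$, $\kappa'_{ijk}=-\kappa'_{jik}$, and
$$\mu_{ijk}=\kappa'_{ijk}+\kappa_{jik},\qquad \mu_{ijk}+\mu_{ikj}=2\Delta_ig_{jk}-\Delta_jg_{ik}-\Delta_kg_{ij}.\tag{7}$$

**Lemma 1.** *Suppose $\kappa_{ijk}=0$ for $j\neq k$, and $\mu_{ijk}=0$ for $i\notin\{j,k\}$. Then $h_{ij}=\psi_j^i-\psi_i$ and $g_{ij}=\Delta_i\psi_j$ for some $\psi$. Each value of $\psi$ can be taken to be a fixed finite linear combination of values of $h$.*

*Proof.* By (7), $\Delta_ig_{jk}$ is totally symmetric. Summing along lattice paths gives $\psi$ with $g_{jk}=\Delta_j\psi_k$. Subtracting $\psi_j^i-\psi_i$ from $h_{ij}$ preserves the hypotheses, so we may assume $g=0$. The equations $\mu_{ijk}=0$ and $\kappa_{jjk}=0$ now say that $h=t$ is independent of $\lambda$. Then $\kappa_{1jk}=0$ gives $h_{jk}=t_{1k}-t_{1j}$, which has the required form. ∎

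**Lemma 2.** *Suppose all $c_{ij}\ne0$. Every gauge transformation multiplies $c_{ij}$ by $f(u)e^{uh_{ij}}$ and $b_{ij}$ by $f(u)\beta_{ij}e^{ug_{ij}}$, with $\kappa_{ijk}=0$ whenever $b_{jk}\ne0$. For a nondegenerate solution it is standard.*

*Proof.* Let $m_{ij}$ be the multiplier of $c_{ij}$. The first and third monomials of $(F)$ give $m_{ij}\approx m^i_{jk}$. By (L), $m_{ij}=fe^{uh_{ij}}$.

Write the multiplier of $b_{jk}^i$ as $fe^{ug_{jk}^i}r(u)$. By (6), equation $(A)$ requires $r(w)=e^{v\kappa_{ijk}}r(u)=e^{-u\kappa_{ijk}}r(v)$. So $\kappa_{ijk}=0$ and $r$ is constant.

In the nondegenerate case $(C)$ gives $\mu_{ijk}=0$ for $i\notin\{j,k\}$, so Lemma 1 applies. The determinants give $\beta_{ij}\beta_{ji}=1$. Equation $(E)$ says that $\beta$ is a $\mathbb C^\times$-valued 2-cocycle on the cubical complex $\mathbb R^n$. This complex is contractible, so $\beta_{ij}=\beta_i\beta_j^i/(\beta_j\beta_i^j)$. ∎

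## 3. Felder blocks are solutions

Let $\wp$ be the Weierstrass function of $\Lambda$. In the two degenerate cases it is $s^2/\sinh^2su+s^2/3$ or $u^{-2}$. We use the classical identities $\varphi(-u,-x)=-\varphi(u,x)$ and
$$\varphi(u,x)\varphi(u,-x)=\wp(u)-\wp(x),\tag{8}$$
$$\varphi(u,x)\varphi(v,y)=\varphi(w,x)\varphi(v,y-x)+\varphi(w,y)\varphi(u,x-y).\tag{9}$$
Expanding $\varphi(u,x)\varphi(u,y)\varphi(v,x+y)$ by (9) in two ways gives
$$\varphi(u,x)\varphi(v,x)\varphi(w,y)-\varphi(u,y)\varphi(v,y)\varphi(w,x)=(\wp(x)-\wp(y))\,\varphi(w,x+y).\tag{10}$$

First suppose there is one cluster. Directly from the definition:

- $x_{ij}+x^i_{jk}=x_{ik}$ if $j,k$ lie in different parts;
- $x_{ij}+x_{jk}^i=x^j_{ik}$ if $i,j$ lie in different parts.

So $(A)$ and $(B)$ are trivial or instances of (9). Equations $(C),(D),(E)$ hold because $b_{ij}$ is independent of $u$, and $x_{jk}$ involves only variables from the parts of $j$ and $k$.

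By (8), $b_{ij}b_{ji}=\wp(\gamma)-\wp(x_{ij})$ for all $i,j$. Hence $(F)$ is (10) with $x=x_{ij}$ and $y=x^i_{jk}$, unless $i,j,k$ lie in one part, in which case it is trivial.

For several clusters, replace $\xi_I$ by $\xi_I-mT/s$ in the $m$-th cluster, taking $s=1$ in the rational case, and let $T\to+\infty$. In all cases (8) gives
$$R(u)R^{21}(-u)=\wp(\gamma)-\wp(u)=\varphi(u,\gamma)\varphi(-u,\gamma).\tag{11}$$
In particular $R$ is invertible.

## 4. Reduction to one block

Call $j,k$ *linked* if $c_{jk}\neq0$ or $c_{kj}\ne0$.

**Lemma 3.** *Being linked is an equivalence relation.*

*Proof.* First, $c_{ij}c_{jk}\ne0$ implies $c_{ik}\neq0$. Otherwise $b_{ik}b_{ki}\ne0$ by invertibility, and $(F_{jik})$ forces $b_{ij}\neq0$. Then $(B_{ijk})$ has exactly one nonzero monomial, which is impossible.

Now let $j,k$ be unlinked, so that $b_{jk}\ne0$. For any $i$, $(A_{ijk})$ gives $c_{ij}c_{ik}=0$, and $(B_{jki})$ gives $c_{ji}c_{ki}=0$. The first step gives $c_{ji}c_{ik}=c_{ki}c_{ij}=0$. So no $i$ is linked to both. ∎

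**Lemma 4.** *We have $c^j_{jj}\approx c_{jj}$. For linked $j,k$, possibly equal:*

*(a) if $b_{ij}b_{ik}\neq0$, then $b^j_{ij}\sim b_{ij}\sim b_{ik}$, and $c^i_{jk}\approx c_{jk}$ when $c_{jk}\neq0$;*

*(b) if $b_{ji}b_{ki}\ne0$, then $b^j_{ji}\sim b_{ji}\sim b_{ki}$.*

*Proof.* The first claim is $(F_{jjj})$ with (P). If $c_{jk}\ne0$, then $(C_{ijk})$ and (P) give $b^j_{ik}\sim b_{ij}$ and $c_{jk}^i\approx c_{jk}$. The case $k=j$ gives $b_{ij}^j\sim b_{ij}$, and hence $b_{ik}\sim b_{ij}$. If $c_{jk}=0$, exchange $j$ and $k$. Part (b) follows in the same way from $(D_{jki})$. ∎

For a set $K$ of indices, restricting to indices in $K$ and to a coset of $\mathbb Z^K$ gives a solution.

**Lemma 5.** *Direct sums of solutions are solutions. Every solution $R$ is gauge equivalent to the direct sum $R^\circ$ of its restrictions to the linkage classes $K$ and the lattices $\mathbb Z^K$.*

*Proof.* Consider an equation whose indices do not all lie in one class. Each side has at most one nonzero monomial, and in a direct sum the two sides are visibly equal. This proves the first claim. Since $R$ and $R^\circ$ both satisfy such an equation, the entrywise ratio $R/R^\circ$ multiplies its two sides by the same factor.

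It remains to treat the equations and determinants inside one class $K$. It suffices to show that for $i\notin K$ the shift by $\omega_i$ changes the entries indexed by $K$ by a gauge transformation. By Lemma 4(a), on a coset of $\mathbb Z^K$ we can write $b_{ij}=f(u)\beta_je^{u\psi_j}$ for all $j\in K$. Then $(C_{ijk})$ gives
$$c^i_{jk}=e^{u(\psi_k^j-\psi_j)}c_{jk}.$$
If $b_{jk}\neq0$, then $(E_{ijk})$ gives $\Delta_j\psi_k=\Delta_k\psi_j$ and
$$b_{jk}^i=\frac{\beta_j\beta_k^j}{\beta_k\beta_j^k}\,e^{u\Delta_j\psi_k}\,b_{jk}.$$
This has the form (2). ∎

Until the end of §8 we assume that all indices are linked. Call a pair $\{j,k\}$ *two-way* if $b_{jk}b_{kj}\neq0$.

## 5. Solutions with no two-way pair

**Lemma 6.** *The solutions with no two-way pair are exactly the triangular blocks multiplied by a scalar germ.*

*Proof.* By invertibility all $c_{ij}\ne0$. Equation $(F)$ says precisely that $c_{ij}\approx c^i_{jk}$. By (L), after division by a scalar germ, $c_{ij}=e^{uh_{ij}}$. Write $i\to j$ if $b_{ij}\ne0$, and put $b_{ij}=e^{ug_{ij}}S_{ij}$.

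By (6), $(A_{ijk})$ reads
$$S(w)=e^{v\kappa}S(u)+e^{-u\kappa}S(v),\qquad S=S^i_{jk},\quad \kappa=\kappa_{ijk}.$$
If $\kappa=0$, then $S$ is linear. Otherwise, exchanging $u$ and $v$ gives $S(u)\sinh\kappa v=S(v)\sinh\kappa u$. So $S$ is a multiple of $\sinh(\kappa u)/\kappa$, and every such multiple satisfies the equation. The same applies to $(B)$. Thus $(A)$ and $(B)$ are equivalent to (4) with (T1).

Equation $(C_{ijk})$ reads $r(w)=e^{v\mu_{ijk}}r(u)$, where $r=S^j_{ik}/S_{ij}$ is even. This forces $\mu_{ijk}=0$. Conversely, $\mu_{ijk}=0$, (7) and (T1) give $\nu^j_{ik}=\pm\nu_{ij}$, so $r$ is constant. Equation $(D)$ is treated in the same way. Thus $(C)$ and $(D)$ are equivalent to (T2).

Finally let $i\to j\to k$ and $i\to k$. Up to sign, the previous paragraph gives
$$\nu^j_{ik}=\nu_{ij}=\nu^j_{ij},\qquad \nu_{ij}^k=\nu_{ik},\qquad \nu^i_{jk}=\nu_{ik}=\nu^i_{ik}.$$
So all six $\nu$'s in $(E_{ijk})$ agree up to sign. Also $\mu_{ijk}+\mu_{ikj}=\mu_{kij}+\mu_{kji}=0$, so (7) gives $\Delta_ig_{jk}=\Delta_jg_{ik}=\Delta_kg_{ij}$. By (6), $(E)$ reduces to (T3). ∎

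Restricting an arbitrary solution to two indices gives the following.

**(R)** If $\{j,k\}$ is not two-way, then $c_{jj},c_{jk},c_{kj},c_{kk}$ and their shifts by $\omega_j,\omega_k$ are all $\approx$-equivalent. If moreover $b_{jk}\ne0$, their quotients by $b_{jk}$ are $\sim\nu/\sinh\nu u$ for some $\nu\in\mathbb C$.

## 6. A functional equation

Consider a cubic $q^2=4p^3-g_2p-g_3$, possibly singular. The map $x\mapsto(\wp(x),\wp'(x))$ identifies $\mathbb C/\Lambda$ with its group of smooth points. Smooth, nodal and cuspidal cubics correspond to the three cases of §1.3. The neutral element $0$ is the only non-affine point. We denote the singular point, if there is one, by $\infty$, and put $-\infty=\infty$ on the cubic.

For an affine point $x=(p,q)$, define the germ $\Phi_x=u^{-1}+O(u)$ by
$$\frac{\Phi_x'}{\Phi_x}=\frac{\wp'(u)-q}{2(\wp(u)-p)}.\tag{12}$$
For smooth $x$, the addition formula for $\zeta$ gives $\Phi_x\approx\varphi(u,x)$. At the singular point, $\Phi_\infty$ is $s/\sinh su$ or $1/u$, so again $\Phi_\infty\approx\varphi(u,\pm\infty)$. Writing $\bar f(u)=-f(-u)$, we have
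$$\bar\Phi_x=\Phi_{-x},\qquad \Phi_x\bar\Phi_x=\wp-p.$$
Hence $\Phi_x$ determines both the cubic and $x$.

A *Kronecker germ* is a germ $f=re^{hu}\Phi_x$ with $r\ne0$. We write $r_f,h_f,x_f$ for these uniquely determined data, and $p(x)$ for the first coordinate of $x$.

**Lemma 7.** *Let nonzero meromorphic germs satisfy*
$$M(u)N(v)=M(w)X(v)+N(w)Y(u).\tag{13}$$
*Then one of the following holds.*

*(i) All four germs are exponential, and $XY$ is constant.*

*(ii) All four are Kronecker germs of one cubic, with $x_Y=-x_X$ and $h_Y=-h_X$. Either $x_M,x_X,x_N$ are smooth and $x_N=x_M+x_X$, or at least two of them are $\infty$. The number $\kappa=h_M+h_X-h_N$ is determined by these three points, except when all three are the node, in which case $\kappa=\pm s$.*

*Proof.* The equation is symmetric under $(M,X,u)\leftrightarrow(N,Y,v)$.

*Step 1: the exponential case.* If $N=ae^{pu}$, then
$$ae^{pv}\big(M(u)-e^{pu}Y(u)\big)=M(w)X(v).$$
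By (P), $M$ and $X$ are exponential and $M-e^{pu}Y$ is a constant multiple of $M$. So $Y$ is exponential too. The three terms of (13) then have the same exponent, which makes $XY$ constant. From now on, assume that neither $M$ nor $N$ is exponential.

*Step 2: there is a pole.* Looking along $w=0$ shows that $M$ has a pole at $0$ if and only if $N$ does. Suppose neither does. Then $X,Y$ are also holomorphic at $0$. Setting $u=0$ or $v=0$ gives $X=aN/M$ and $Y=a'M/N$ with constants $a,a'\neq0$. Now (13) says that
$$\eta(u,v):=\frac{aM(w)}{M(u)M(v)}\qquad\text{satisfies}\qquad 1-\eta(u,v)=\frac{a'N(w)}{N(u)N(v)}.$$
Hence both $\eta$ and $1-\eta$ satisfy the cocycle identity
$$\eta(u,v)\,\eta(u+v,z)=\eta(v,z)\,\eta(u,v+z).$$
The two pairs of factors therefore have the same product and the same sum. So either $\eta(u,v)=\eta(v,z)$ or $\eta(u,v)=\eta(u,v+z)$ identically. As $\eta$ is symmetric, it is constant. By (P), $M$ is exponential, a contradiction.

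*Step 3: differential equations.* Expand (13) in $u$. It shows that $M$ and $Y$ have poles of the same order $m$, with the same leading coefficient. If $m\geq2$, the coefficient of $u^{1-m}$ makes $N'/N$ constant. So $m=1$, and likewise for $N$ and $X$.

Rescale the pairs $(M,Y)$ and $(N,X)$ so that all residues are $1$. The residue along $w=0$ gives $Y=\bar X$. Let $M_0,N_0,X_0$ be the constant Laurent coefficients. The constant terms of (13) along $u=0$, $v=0$ and $w=0$ give
$$N'=(M_0+X_0)N-MX,\qquad M'=(N_0-X_0)M-N\bar X,\qquad X'=(N_0-M_0)X-\bar MN.$$
Put $(f_1,f_2,f_3)=(M,X,\bar N)$, with constant terms $(k_1,k_2,k_3)=(M_0,X_0,-N_0)$, and put $\kappa=k_1+k_2+k_3$. For $\{a,b,c\}=\{1,2,3\}$ the equations become
$$f_a'=(k_a-\kappa)f_a-\bar f_b\bar f_c,\qquad \bar f_a'=-(k_a-\kappa)\bar f_a-f_bf_c.$$

*Step 4: the cubic.* Let $U=f_1f_2f_3$ and $\bar U=\bar f_1\bar f_2\bar f_3$. Then $(f_a\bar f_a)'=-U-\bar U$ for every $a$. So
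$$f_a\bar f_a=Q-p_a$$
for constants $p_a$ and one even germ $Q=u^{-2}+O(u^2)$. Also $(U-\bar U)'=-2\kappa(U+\bar U)=2\kappa Q'$. Thus $U-\bar U=\ell(Q)$, where $\ell(p)=2\kappa p+\text{const}$. Consequently
$$Q'^2=\ell(Q)^2+4(Q-p_1)(Q-p_2)(Q-p_3).\tag{14}$$
Since $Q=u^{-2}+O(u^2)$, the right side has no $Q^2$ term. So $Q$ is the function $\wp$ of a Weierstrass cubic. Moreover
$$\frac{f_a'}{f_a}=k_a-\kappa-\frac{\bar U}{Q-p_a}=k_a+\frac{Q'+\ell(p_a)}{2(Q-p_a)}.$$
By (12), $f_a=e^{k_au}\Phi_{x_a}$ with $x_a=(p_a,-\ell(p_a))$.

By (14), the points $x_1=x_M$, $x_2=x_X$, $x_3=-x_N$ are the intersection of the cubic with the line $q=-\ell(p)$, counted with multiplicity. If they are smooth, their sum is zero. A line through the singular point meets the cubic there at least twice.

Finally, the three points determine the line, and hence its slope $-2\kappa$, unless all three are singular. In that case the line is tangent at the singular point. Its slope is then $\pm2s$ at a node and $0$ at a cusp. ∎

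## 7. Solutions with a two-way pair

Let $\{j,k\}$ be two-way. If $c_{jk}\neq0$, all terms of $(F_{jjk})$ but the last are symmetric in $u,v$, so the last is too. Hence $b_{kj}/b_{jk}$ is independent of $u$. If $c_{jk}=0$, use $(F_{kkj})$ instead.

For any $i$ put
$$M=\frac{c_{ij}}{b^i_{jk}},\qquad N=\frac{c_{ik}}{b^i_{jk}},\qquad X=\frac{c^i_{jk}}{b^i_{jk}},\qquad Y=\frac{c^i_{kj}}{b^i_{jk}},\qquad \rho=\frac{b^i_{kj}}{b^i_{jk}}\in\mathbb C^\times.$$
Then $(A_{ijk})$ is (13), and invertibility gives $XY\ne\rho$. If $b_{ij}b_{ji}=0$, for example if $i=j$, then $(F_{ijk})$ is
$$M(u)M(v)X(w)=X(u)X(v)M(w)+\rho N(w).\tag{15}$$

**Lemma 8.** *At each $\lambda$, consider the quotients of $c_{jj},c_{jk},c_{kj},c_{kk}$ by $b_{jk}$. Either each is exponential or zero, or all four are Kronecker germs of one cubic. In the second case the points of $c_{jj}/b_{jk}$ and $c_{kk}/b_{jk}$ are smooth.*

*Proof.* Take $i=j$. First suppose that $c_{kj}=0$; the case $c_{jk}=0$ is symmetric. Then $Y=0$, so (13) and (P) give $M=ae^{pu}$ and $N=e^{pu}X$. Now (15) reads $(a^2-\rho)X(w)=aX(u)X(v)$, so $X$ is exponential. Equation $(B_{jkk})$ and (P) show that $c^j_{kk}/b_{jk}$ is exponential. Lemma 4 removes the shifts.

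Now suppose $c_{jk}c_{kj}\neq0$. By Lemma 4, the $\sim$-class of $M$ is constant along $\lambda+\mathbb Z\omega_j$. So the same case of Lemma 7 holds along this line, with the same cubic in case (ii). Together with the same statement for $j,k$ exchanged, this gives the alternative.

In the Kronecker case, the residue of (15) along $w=0$ is
$$-r_Xr_M^2\big(\wp-p(x_M)\big)=-r_Mr_X^2\big(\wp-p(x_X)\big)+\rho\, r_N.$$
So $r_M=r_X$ and $p(x_M)\neq p(x_X)$. The same conclusion at $\lambda-\omega_j$ says that $p(x_M)\ne p(x_N)$. If $x_M$ were singular, Lemma 7 would force $x_X$ or $x_N$ to equal it. So $x_M$ is smooth, and the claim for $c_{kk}$ follows by symmetry. ∎

**Lemma 9.** *If there is a two-way pair, the indices split into at least two parts so that $b_{ij}\neq0$ exactly when $i,j$ lie in different parts.*

*Proof.* Let $\{j,k\}$ be two-way and let $i$ be a third index.

Suppose exactly one of $b_{ij},b_{ji}$ is nonzero. By Lemma 4 it is $\sim b_{jk}$. By (R), $c_{jj}/b_{jk}\sim\nu/\sinh\nu u$. This is a Kronecker germ with singular point, contradicting Lemma 8. The same argument applies to $b_{ik},b_{ki}$.

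Suppose $b_{ij}=b_{ji}=b_{ik}=b_{ki}=0$. By (R), $N\approx M\approx(c_{jj}/b_{jk})^i$. Apply Lemma 8 at $\lambda+\omega_i$.

- In the Kronecker case, $x_M=x_N$ is smooth. Lemma 7 gives $x_X=0$, which is not an affine point.
- In the exponential case, put $u=v=0$ in (13) and (15). With $a=M(0)=N(0)\ne0$ we get $a=X(0)+Y(0)$ and $\rho=X(0)Y(0)$. So $X,Y\ne0$, and Lemma 7(i) gives $XY=\rho$. This contradicts invertibility.

So $i$ forms a two-way pair with $j$ or with $k$. Every index therefore lies in a two-way pair, and by the first argument $b_{lm}=0$ is equivalent to $b_{ml}=0$ for all $l,m$. By the second argument this relation is transitive. Its classes are the parts. ∎

Call $i,j$ *adjacent* if they lie in different parts. The adjacency graph is connected. By Lemma 4, all nonzero $b_{ij}(\lambda)$ are therefore $\sim$-equivalent to one germ. Divide $R$ by it, so that all nonzero $b_{ij}$ are exponential.

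By Lemma 4 and (R), the $\approx$-class of $c_{jj}$ is independent of $\lambda$. Lemma 8, connectedness and (R) leave two cases:

1. All nonzero entries are exponential.
2. All $c_{ij}(\lambda)$ are Kronecker germs of one cubic.

**In case 1, $R$ is gauge equivalent to the constant block $R(0,\lambda)$.** We must check that the nonzero monomials of each equation have equal exponents. For a vanishing sum of at most three exponentials this follows from linear independence.

Suppose $(F_{ijk})$ has four nonzero monomials. The first and third have equal exponents. Comparing the coefficients of $u$ in the exponents of the first two monomials of $(B_{ijk})$ shows that the first and second monomials of $(F_{ijk})$ have equal exponents. Here we use that $b_{ij}/b_{ji}$ is constant. The fourth then agrees as well. The condition on determinants is the constancy of $XY$ in Lemma 7(i).

## 8. Case 2 gives a Felder block

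**Step 1: normalization.** Let $r_{ij}$ be the residue of $c_{ij}$. The terms of degree $-3$ in $(F_{ijk})$ give $r_{ij}=r^i_{jk}$. By (L) we may scale all residues to $1$. Then
$$c_{ij}=e^{uh_{ij}}\Phi_{x_{ij}},\qquad b_{ij}=\beta_{ij}e^{ug_{ij}}\quad(i,j\text{ adjacent}),$$
where the $x_{ij}(\lambda)$ are now points of the cubic, still to be determined. The exponent of $b_{ij}$ is $g_{ij}=\frac12(h_{ij}+h_{ji})$ because $h_Y=-h_X$ in Lemma 7. That lemma also gives $x_{ji}=-x_{ij}$ for adjacent $i,j$, and its number $\kappa$ for $(A_{ijk})$ is $\kappa_{ijk}$. Equation $(C)$ gives
$$x^i_{jk}=x_{jk},\qquad\mu_{ijk}=0\qquad\text{if }i\text{ is adjacent to both }j\text{ and }k.\tag{16}$$

**Step 2: the points.** By (R) and Lemma 8, for $i,j$ in a part $I$ the point $x_{ij}$ is one smooth point $\gamma_I\neq0$, independent of $\lambda$. For $j\in I$ and $k\notin I$, the residue of $(F_{jjk})$ along $w=0$ gives
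$$\beta_{jk}\beta_{kj}=p(\gamma_I)-p(x_{jk}).\tag{17}$$
Exchanging $j$ and $k$ shows that all $p(\gamma_I)$ are equal. So $\gamma_I=\varepsilon_I\gamma$ modulo $\Lambda$, for one $\gamma\notin\Lambda$ and signs $\varepsilon_I$.

For $i,j\in I$ and $k\notin I$, Lemma 7 gives $x^i_{jk}=x_{ik}-\gamma_I$, with the convention $\infty-\gamma_I=\infty$. The right side does not depend on $j$. By antisymmetry, $x_{jk}=x_{IJ}$ depends only on the parts $I\ni j$ and $J\ni k$. A shift by $\omega_i$ changes $x_{IJ}$ by $-\gamma_I$ if $i\in I$, and by $\gamma_J$ if $i\in J$. By (16) all other shifts fix it.

For three distinct parts $I,J,L$, Lemma 7 says that either $x_{IL}=x_{IJ}+x_{JL}$ with all three points smooth, or at least two are singular. So "$I=J$ or $x_{IJ}$ is smooth" is an equivalence relation. Call its classes clusters. In each cluster choose $\xi_I$ with $x_{IJ}(0)=\xi_I-\xi_J$ modulo $\Lambda$. Since $x_{IJ}(\lambda)$ is never $0$, we have $\xi_I-\xi_J\notin\Lambda+\mathbb Z\gamma$.

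Thus for any order of the clusters, the Felder block $R^\circ$ with these data has the same points $x_{ij}(\lambda)$ as $R$. Since $R^\circ$ is a solution, everything proved for $R$ applies to it.

**Step 3: the order.** We choose the order so that $\kappa_{ijk}=\kappa^\circ_{ijk}$ whenever $j,k$ are adjacent. By Lemma 7 this is automatic unless the cubic is nodal and $i,j,k$ lie in three different clusters. For such triples put
$$\tau_{ijk}=t_{ij}+t_{jk}+t_{ki},$$
which is alternating in $i,j,k$. For every $l$, the definitions give
$$\kappa_{lij}+\kappa_{ljk}-\kappa_{lik}=\tau^l_{ijk}.$$
Let $l$ lie in the cluster of $i$. Then $\kappa_{lij}=\kappa_{lik}$, because both belong to the triple of points $(x_{li},\infty,\infty)$ with $x_{li}$ smooth. So $\tau^l_{ijk}=\kappa_{ljk}$. It follows that $\tau_{ijk}$ depends on the indices only through their clusters, takes the values $\pm s$, and satisfies $\tau^i_{ijk}=\kappa_{ijk}$.

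Next we show that $\tau$ is independent of $\lambda$. The cyclic sum of the relations $\mu_{ijk}-\mu_{ikj}=0$ gives $\Delta_it_{jk}+\Delta_jt_{ki}+\Delta_kt_{ij}=0$. Hence
$$\tau^i_{ijk}+\tau^j_{ijk}+\tau^k_{ijk}=\kappa_{ijk}+\kappa_{jki}+\kappa_{kij}=3\tau_{ijk}.$$
All four values of $\tau$ here are $\pm s$, so they are equal. Thus $\tau_{ijk}$ is invariant under the shifts belonging to its three clusters. For $l$ in another cluster, $\tau_{ijk}=\tau_{lij}+\tau_{ljk}+\tau_{lki}$ is invariant under $\omega_l$ as well.

Fix an index $o$ and put its cluster first. Among the other clusters, let that of $j$ precede that of $k$ if $\tau_{ojk}=s$. A 3-cycle would give $\tau_{ijk}=3s$, so this is a total order. For this order, $t^\circ_{jk}=s$ whenever the cluster of $j$ precedes that of $k$. So $\tau^\circ_{ojk}=\tau_{ojk}$. Hence $\tau^\circ=\tau$ and $\kappa^\circ=\kappa$.

**Step 4: the gauge transformation.** Let $i,j$ be adjacent. Any $k$ is adjacent to $i$ or to $j$. By (7) and (16), $\kappa'_{ijk}=-\kappa_{jik}$ in the first case and $\kappa'_{ijk}=\kappa_{ijk}$ in the second. So $\kappa'_{ijk}$ is also the same for $R$ and $R^\circ$.

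Apply (6) to $h-h^\circ$. It shows that the entrywise ratio $R/R^\circ$ multiplies all nonzero monomials of $(A)$ by the same factor, and likewise for $(B)$. The same holds for $(F)$ and the determinants, because $\beta_{ij}\beta_{ji}=\beta^\circ_{ij}\beta^\circ_{ji}$ by (17). It is automatic for the two-term equations $(C),(D),(E)$. So $R$ is gauge equivalent to $R^\circ$.

**Proof of Theorem 2.** The first assertion follows from §3, Lemmas 5 and 6, §7 and Steps 1–4.

Triangular blocks are distinguished by having no two-way pair. By Lemma 2, a gauge transformation of a Felder block preserves the $\sim$-class of each quotient $c_{ij}/b_{kl}$ with $b_{kl}\ne0$. So a Felder block is not equivalent to a constant one, and its cubic and its points are invariants. Lemma 2 also shows that $\kappa_{ijk}$ is invariant for adjacent $j,k$. Hence so is $\tau$, which records the cyclic order of the clusters. Conversely, Steps 3 and 4 show that these invariants determine the gauge class. ∎

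**Proof of Theorem 1.** A nondegenerate solution is a single block in which every pair is two-way. Apply Theorem 2 and Lemma 2. By (3) and (11), a Felder block divided by $\varphi(u,\gamma)$ equals $P$ at $u=0$ and is unitary. Transformations (2) with $f=1$ preserve both properties. ∎

## 9. Proof of Theorem 3

Equations $(A)$–$(F)$ hold with the new arguments. Setting $z_3=z_1$ in $(B)$ gives, for $i\neq j$,
$$c_{ij}(z_1,z_2)\,b_{ij}(z_2,z_1)+b_{ij}(z_1,z_2)\,c_{ji}(z_2,z_1)=0.\tag{18}$$
This relation is preserved by (5). Comparing it with its image under $i\leftrightarrow j$, $z_1\leftrightarrow z_2$ shows that $b_{ji}/b_{ij}$ is symmetric in $z_1,z_2$.

**Step 1: making $b_{ij}$ constant.** By $(C_{ijk})$ and $(D_{jki})$, each of $b^j_{ik}/b_{ij}$ and $b^j_{ki}/b_{ji}$ is a function of $z_1$ times a function of $z_2$. As in Lemma 4, the same holds for $b_{ik}/b_{ij}$ and $b_{ki}/b_{ji}$. Since $n\ge3$, chains such as $b_{ij},b_{ik},b_{jk},b_{ji}$ connect all the $b$'s.

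After dividing $R$ by one of them, we may therefore assume that $p_{ij}=\partial_1\log b_{ij}$ and $q_{ij}=\partial_2\log b_{ij}$ are functions of one spectral variable each.

Compute $\partial_2\log(c^i_{jk}/c_{jk})$ from $(C_{ijk})$ and from $(D_{jki})$. The result is that $m_{ij}=q_{ij}+p_{ji}$ satisfies $m^j_{ik}=m_{ij}$ for $j,k\neq i$. The symmetry of $b_{ji}/b_{ij}$ gives $m_{ij}=m_{ji}$. So $m_{ij}$ is independent of $i,j,\lambda$. Dividing $R$ by a function of $z_2$, we arrange $p_{ji}=-q_{ij}$.

Differentiating $(E)$ in $z_3$ gives $\Delta_jq_{ik}=\Delta_iq_{jk}$ for distinct $i,j,k$. Summing along paths in the hyperplanes $\lambda_k=\text{const}$ gives $\psi_k(z,\lambda)$ with $q_{ik}=\Delta_i\psi_k$ for $i\neq k$. Then (5) with $\chi_k=\exp(-\int\psi_k\,dz)$ makes every $b_{ij}$ independent of $z_1,z_2$.

Here and below we work near a point $z=0$ that avoids the countably many exceptional points of the functions involved.

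**Step 2: the pole.** We divided by a function vanishing on the diagonal. So all $c_{ij}$ now have a pole there, of the same order $m$ and with the same leading coefficient. If $m\geq2$, expanding $(A)$ at $z_1=z_2$ shows that $\partial_1\log c_{ik}$ depends only on its first argument. This is incompatible with a pole on the diagonal. So $m=1$.

After a change of coordinate, with $u=z_2-z_1$,
$$c_{ij}=u^{-1}+h_{ij}(z_1)+O(u).$$
By (18), $g_{ij}=0$ for $i\ne j$.

**Step 3: translation invariance.** Let $j\notin\{i,k\}$ and $H=h_{ij}+h^i_{jk}$. Equation $(C_{jik})$ gives $c^j_{ik}=c_{ik}$, and hence $\mu_{jik}=0$. The constant terms of $(A_{ijk})$ at $z_1=z_2$ and of $(B_{ijk})$ at $z_3=z_2$ give
$$\partial_1c_{ik}=-H(z_1)c_{ik}+c_{ij}c^i_{jk},\qquad \partial_2c_{ik}=H(z_2)c_{ik}-c_{ij}c^i_{jk}.$$
Therefore
$$(\partial_1+\partial_2)\log c_{ik}=H(z_2)-H(z_1).\tag{19}$$
The coefficient of $u$ in (19) shows that $\kappa_{ijk}=H-h_{ik}$ is independent of $z$. By antisymmetry the same holds for $\kappa_{jjk}$.

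So $h(z)-h(0)$ satisfies the hypotheses of Lemma 1. It equals $\psi^i_j-\psi_i$ for new functions $\psi_i$, holomorphic in $z$, with $\Delta_i\psi_j=0$ for $i\neq j$. Apply (5) with $\chi_i=\exp(-\int_0^z\psi_i)$. This leaves $b_{ij}$ unchanged and makes $h$ independent of $z$. By (19), all entries now depend only on $u$.

Since $c_{ij}/b_{ij}$ has a pole, Theorem 1 shows that a standard gauge transformation, which is a case of (5), takes $R$ to a Felder block. ∎
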